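\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cR}{{\mathcal{R}}}
\newcommand{\cV}{{\mathcal{V}}}
\newcommand{\cX}{{\mathcal{X}}}
\newcommand{\tG}{{\widetilde{G}}}
\newcommand{\tX}{{\widetilde{X}}}
\newcommand{\Cal}{\operatorname{Cal}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\nur}{\nu_{\rm ram}}
\newcommand{\pf}{\medskip\noindent{\bf Proof: }}
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Calabi quasimorphisms on\\ rationally connected threefolds}
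\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We show that every smooth rationally connected projective threefold, with an arbitrary K\"ahler form, carries a Hofer-Lipschitz Calabi quasimorphism on the universal cover of its group of Hamiltonian diffeomorphisms. Neither monotonicity nor semi-simplicity of quantum cohomology is assumed. In fact the conclusion holds for every smooth projective threefold, except possibly for minimal ones, Mori fiber spaces over an irrational base, and their blow-ups along curves of positive genus. We also treat, in all dimensions, fibrations over projective space in conics and in Fano hypersurfaces.
\end{abstract}

\tableofcontents

\section{Introduction and results}

A real function $\mu$ on a group is a {\it homogeneous quasimorphism} if the quantity $\mu(fg)-\mu(f)-\mu(g)$ is bounded and $\mu(g^m)=m\mu(g)$ for all $m\in\Z$. Entov and Polterovich \cite{EP} discovered that quantum cohomology produces such functions on groups of Hamiltonian diffeomorphisms. Their construction needs an algebraic property of the quantum product, which is usually checked by computing that product. In this paper we deduce the property, in complex dimension three, from the birational geometry of the manifold.

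\subsection{Beyond monotonicity and semi-simplicity}

Let $(M^{2n},\omega)$ be a closed connected symplectic manifold, and let $\tG$ be the universal cover of its group $G$ of Hamiltonian diffeomorphisms. An open set $U\subset M$ is {\it displaceable} if some element of $G$ moves it off its closure. For $f\in\tG$ generated by a Hamiltonian $H_t$ supported in such a set, put
$$\Cal(f)=\int_0^1dt\int_M H_t\,\omega^n .$$
A {\it Calabi quasimorphism} is a homogeneous quasimorphism on $\tG$ which takes the value $\Cal(f)$ on all these elements.

The main existence theorem of \cite{EP} gives a Calabi quasimorphism, Lipschitz in Hofer's pseudo-metric, when $M$ is spherically monotone and its even quantum cohomology is semi-simple. Ostrover \cite{Os} treated non-monotone manifolds, and McDuff observed that a single field summand suffices (see \cite{EP2}). Usher \cite{Us} and Fukaya, Oh, Ohta and Ono \cite{FOOO} showed that the summand may be taken in the big quantum cohomology.

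The problem is thus to find field summands. They exist for toric manifolds and for blow-ups at a point \cite{Us,FOOO}, for flag manifolds \cite{CC,LLYZ}, and for Fano varieties whose quantum product has been computed (see e.g.\ \cite{Ci,GZ,Ke}). For projective manifolds they persist under blow-ups and under passage to projective bundles \cite{Ir,IK}. In complex dimension two these results cover all rationally connected manifolds, that is, those in which any two points lie on a rational curve. We settle the next dimension.

All varieties below are complex and connected. A symplectic form on a smooth projective variety is of {\it K\"ahler type} if it is joined to a K\"ahler form by a path of symplectic forms. The cohomology class may vary along the path.

\begin{thm}\label{thm-rc}
Let $X$ be a smooth rationally connected projective threefold, and let $\omega$ be any symplectic form of K\"ahler type on $X$. Then there is a Calabi quasimorphism $\tG\to\R$ which is Lipschitz in Hofer's pseudo-metric.
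\end{thm}

This is a special case of a statement about all threefolds. By a {\it Mori fiber space} we mean a smooth projective variety together with the contraction of a $K$-negative extremal ray onto a base of smaller dimension.

\begin{thm}\label{thm-all}
The conclusion of Theorem \ref{thm-rc} holds for every smooth projective threefold $X$, except possibly when $X$ is obtained by a sequence (perhaps empty) of blow-ups along smooth curves of positive genus from
\begin{itemize}
\item a threefold with nef canonical class, or
\item a Mori fiber space over an irrational curve or an irrational surface.
\end{itemize}
\end{thm}

Part of the argument works in every dimension.

\begin{thm}\label{thm-high}
Let $f:X\to\PP^m$, $m\geq1$, be a surjective morphism from a smooth projective variety. Assume that either
\begin{itemize}
\item the general fiber of $f$ is $\PP^1$, or
\item $X$ is a hypersurface in a projective bundle over $\PP^m$, and the general fiber of the projection $f$ is Fano.
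\end{itemize}
Then the conclusion of Theorem \ref{thm-rc} holds for $X$.
\end{thm}

The three theorems are proved in Section \ref{sec-proofs}.

\begin{rem}{\rm
1) The Lipschitz property implies continuity in the sense of \cite{EP}.

\noindent
2) In the first case of Theorem \ref{thm-high} nothing is assumed about the special fibers. In particular $f$ need not be flat.

\noindent
3) We make no claim that the quasimorphisms descend from $\tG$ to $G$.
}\end{rem}

\subsection{Applications and discussion}

\subsubsection{Commutator length and quasi-states}

A homogeneous quasimorphism bounds the commutator length from below, and the construction of \cite{Us} yields a quasi-state together with the quasimorphism. So we get the following.

\begin{cor}
For the manifolds covered by Theorems \ref{thm-rc}--\ref{thm-high} there is $c>0$ such that every $f\in\tG$ generated in a displaceable set has commutator length at least $c\,|\Cal(f)|$. These manifolds carry symplectic quasi-states which vanish on functions with displaceable support.
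\end{cor}

\subsubsection{The range of the method}

Rationally connected threefolds go far beyond the Fano ones. Those which are not blow-ups already form infinitely many families, and some are not birational to any variety of Fano type \cite{Kr}. Semi-simplicity fails, even for the big quantum cohomology, as soon as $b_3\neq0$ \cite{HMT}.

The list in Theorem \ref{thm-all} is close to the best that field summands can give. There is no such summand for threefolds with nef canonical class, for Mori fiber spaces over irrational curves, or for their blow-ups along curves of positive genus (Remark \ref{rem-sharp}). We leave undecided the threefolds which come from conic bundles over irrational surfaces. We have also not been able to prove Theorem \ref{thm-rc} in higher dimensions, since our proof uses Mori's list of extremal contractions \cite{Mo}.

\subsubsection{About the proof}

The difficult entries of Mori's list are the fibrations. For a fibration over $\PP^1$ the count of sections defines a quantum cohomology class of the fiber. In the absence of singular fibers this is the Seidel element \cite{Se,LMP}, which is invertible. Singular fibers destroy invertibility, and we must show that the class survives on some field summand of the fiber.

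We do this in two ways. For conic bundles and del Pezzo fibrations of degree at least four, we count the summands which are {\it ramified} in the Novikov variable of the base. Their number is unchanged by most blow-ups, and this lets us pass to a convenient birational model. For degree at most three, we show that the section count divides a power of the section count of a Lefschetz pencil.

The first argument rests on Iritani's blow-up formula \cite{Ir}. The idea of extracting birational invariants from that formula is due to Katzarkov, Kontsevich, Pantev and Yu \cite{KKPY}. The second argument combines the multiplicativity of Seidel's construction with a variant of the smoothing of combs \cite{KMM}. Section \ref{sec-point} follows Bayer's treatment of the blow-up of a point \cite{Ba}. Mori theory was applied to Gromov--Witten invariants of rationally connected threefolds, for a different purpose, by Voisin \cite{Vo} and Tian \cite{Ti}.

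\section{Preliminaries on quantum cohomology}

\subsection{Simple characters}

Let $A$ be a commutative Frobenius algebra over a field of characteristic zero, with Frobenius form $\theta$. Its {\it Euler class} $\cE$ is defined by $\theta(\cE a)=\operatorname{tr}(a\,\cdot)$, see \cite{Ab}. Over an algebraically closed field, a character $\chi$ of $A$ is called {\it simple} if the corresponding local factor of $A$ is one-dimensional. The unit $e_\chi$ of this factor satisfies $\theta(e_\chi)\neq0$. A simple eigenvalue of a multiplication operator determines a simple character. For an algebra over a domain we take characters with values in the algebraic closure of the fraction field.

\begin{lemma}\label{lem-euler}
The algebra $A$ has a field summand if and only if $\cE^2\neq0$. Over an algebraically closed field, an element $s\in A$ satisfies $\cE^2s\neq0$ if and only if $\chi(s)\neq0$ for some simple character $\chi$.
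\end{lemma}

\pf On a field summand the trace is non-zero, so $\cE$ is invertible there. Take a local factor with maximal ideal $\mathfrak m\neq0$. Nilpotent elements have zero trace, so $\cE\mathfrak m=0$. Hence the component of $\cE$ lies in $\mathfrak m$, and its square is zero. \epf

We shall use the lemma as follows. Suppose that a Frobenius algebra and an element $s$ are defined over a domain. If some specialization has a simple character which is non-zero on $s$, then the algebra itself has one.

\subsection{Big quantum cohomology}

Let $X$ be smooth and projective, and put $H=H^{ev}(X;\C)$. Let $\tau$ be the variable of $\bigoplus_{k\geq2}H^{2k}(X;\C)$, and let $\beta$ run over effective curve classes modulo torsion. Give $Q^\beta$ the degree $c_1\cdot\beta$, and give the coordinates on $H^{2k}$ the degree $1-k$. Denote by $R_X$ the domain of finite sums of homogeneous series $\sum_\beta Q^\beta P_\beta(\tau)$. Each $P_\beta$ is a polynomial. The genus zero Gromov--Witten invariants define a product on $H\otimes R_X$ by
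$$\int_X(a*b)\cup c=\sum_{\beta,\,l}\frac{Q^\beta}{l!}\,\langle a,b,c,\underbrace{\tau,\dots,\tau}_{l}\rangle_\beta .$$
This is a Frobenius algebra $QH(X)$ with $\theta=\int_X$. Deformation by a class $\eta\in H^2$ amounts to the substitution $Q^\beta\mapsto e^{\eta\cdot\beta}Q^\beta$. Write $\nu(X)$ for the number of simple characters of $QH(X)$.

\subsection{From characters to quasimorphisms}

We use the following result of Usher \cite[Theorem 1.4]{Us}. Suppose that the even quantum cohomology of a closed symplectic manifold over the Novikov field, deformed by some class $\eta\in\bigoplus_{k\geq1}H^{2k}(M;\C)$, has a field summand. Then $M$ carries a Hofer-Lipschitz Calabi quasimorphism and an associated symplectic quasi-state.

\begin{prop}\label{prop-usher}
If $\nu(X)>0$, then the conclusion of Theorem \ref{thm-rc} holds for $X$.
\end{prop}

\pf By Lemma \ref{lem-euler}, $\cE^2=\sum Q^\beta P_\beta(\tau)$ with some $H$-valued polynomial $P_{\beta_0}\neq0$. Algebraic and symplectic Gromov--Witten invariants agree \cite{Si}, and they are invariant under deformation of the symplectic form. So the product of $(X,\omega)$ deformed by $\eta=\eta_2+\tau$, $\eta_2\in H^2$, is obtained by substituting $Q^\beta\mapsto T^{\omega\cdot\beta}e^{\eta_2\cdot\beta}$.

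The coefficient of $T^{\omega\cdot\beta_0}$ in $\cE^2$ is then a sum of terms $e^{\eta_2\cdot\beta}P_\beta(\tau)$. It is finite by Gromov compactness. Distinct exponentials are linearly independent, so it is non-zero for some $\eta$. Apply Lemma \ref{lem-euler} and Usher's theorem. \epf

\subsection{Blow-ups and ramification}\label{sec-ram}

Let $f:X\to\PP^1$ be a surjective morphism, with fiber class $h$. Define a valuation on $R_X$ by
$$v\Big(\sum Q^\beta P_\beta\Big)=\min\{h\cdot\beta\;:\;P_\beta\neq0\},$$
and extend it to the algebraic closure of $\Frac R_X$. Call a character $\chi$ {\it ramified} if $v$ takes a non-integer value on the field generated by $R_X$ and $\chi(H)$. Let $\nur(X)$ be the number of ramified simple characters. All extensions of $v$ are conjugate, so this number is well defined.

The residue characteristic is zero. By Abhyankar's lemma, the value group of a compositum is therefore the sum of the value groups. Thus $\nur(X)$ may be computed after replacing $\Frac R_X$ by any valued extension with values in $\Z$.

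\begin{lemma}\label{lem-blow}
Let $\tX$ be the blow-up of a smooth projective threefold $X$ along a point or a smooth connected curve $Z$.
\begin{enumerate}
\item If $Z$ is a curve of positive genus then $\nu(\tX)=\nu(X)$. Otherwise $\nu(\tX)=\nu(X)+2$.
\item Suppose that $X$ maps onto $\PP^1$. If $Z$ is a rational curve of odd degree over $\PP^1$ then $\nur(\tX)=\nur(X)+2$. Otherwise $\nur(\tX)=\nur(X)$.
\end{enumerate}
\end{lemma}

\pf Let $r$ be the codimension of $Z$, let $\phi:\tX\to X$ be the projection, and let $E$ be the exceptional divisor. Iritani \cite[Theorem 1.1 and Corollary 1.2]{Ir} constructs an invertible formal change of the deformation variables $\tilde\eta\mapsto(\eta,\varsigma_1,\dots,\varsigma_{r-1})$ and an algebra isomorphism
\begin{equation}\label{eq-iritani}
QH(\tX)_{\tilde\eta}\;\cong\;QH(X)_{\eta}\oplus\bigoplus_{j=1}^{r-1}QH(Z)_{\varsigma_j}.
\end{equation}
Both respect parity. They are defined over the graded completion $\cR=\C((q^{-1/(r-1)}))[[Q,\tilde\eta]]$, where $Q$ stands for the Novikov variables of $X$. A curve class $\beta$ of $\tX$ is recorded by $Q^{\phi_*\beta}q^{-E\cdot\beta}$. A curve class of $Z$ is recorded by its monomial in $X$ times a power of $q$.

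The order in $h\cdot\beta$ is a valuation on $\cR$ with integer values. (For part 1, take $h=0$.) The map $R_{\tX}\to\cR$ is injective and preserves $v$. The same is true of $R_X\to\cR$. Indeed, given a non-zero series, choose among its terms with minimal $h\cdot\beta$ one of least degree with respect to an ample class. The coefficient of this $Q^\beta$ in the image is a unit times $P_\beta$ evaluated at $\eta(\tilde\eta)|_{Q=0}$. It is non-zero because the change of variables is invertible.

So all characters may be counted over $\cR$, using (\ref{eq-iritani}). A point contributes two summands of rank one, which are unramified. A curve of positive genus contributes $\cR[p]/(p^2)$, which has no simple character. A rational curve contributes $\cR[p]/(p^2-uQ^{[Z]})$ with $u$ a unit. Its two characters are simple, and they are ramified exactly when $h\cdot Z$ is odd. \epf

\section{Simple characters of fibrations}

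\subsection{A lemma on Frobenius algebras over power series}

Let $K$ be an algebraically closed field of characteristic zero, and let $A$ be a Frobenius algebra, free of finite rank over $K[[t]]$. Suppose that
$$h^{m+1}=ts\qquad\text{for some } h,s\in A,\ m\geq1 .$$
Put $B=(A/tA)/\Ann(h^m)$. This is a Frobenius algebra over $K$ with the form $a\mapsto\theta(h^ma)\bmod t$.

\begin{lemma}\label{lem-lift}
Let $\chi$ be a simple character of $B$ with $\chi(s)\neq0$, and put $u=t^{1/(m+1)}$. Then $A$ has $m+1$ simple characters $A\to K[[u]]$ which reduce to $\chi$ modulo $u$ and send $h$ to $u$ times a unit.
\end{lemma}

\pf Put $y=h/u$, so that $y^{m+1}=s$. Then
$$A'=\sum_{j=0}^my^j\,\big(A\otimes K[[u]]\big)$$
is a subalgebra of $A\otimes K((u))$, free of finite rank over $K[[u]]$. Let $e\in A$ be a lift of $e_\chi$. Let $C$ be the algebra obtained from $A'/uA'$ by inverting $ye$. It is a direct factor of the Artinian algebra $A'/uA'$.

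If $h^ma\in tA$ then $y^ma\in uA'$. Hence the map $A\to C$ factors through $B$. Since $e$ is invertible in $C$, it factors through $\chi$. So $C$ is a quotient of $K[y]/(y^{m+1}-\chi(s))$, and is a product of copies of $K$.

We claim that $C\neq0$. The form $u^m\theta$ maps $A'$ to $K[[u]]$, and for $k\geq0$, $l\geq1$,
$$u^m\theta\big(y^{m+(m+1)k}e^l\big)=\theta(h^ms^ke^l)\equiv\chi(s)^k\,\theta(h^me)\not\equiv0\pmod u .$$
Thus $ye$ is not nilpotent in $A'/uA'$, and the claim follows.

By Hensel's lemma a factor $K$ of $C$ lifts to a factor $K[[u]]$ of $A'$. This gives one character as required. The substitutions $u\mapsto\zeta u$, $\zeta^{m+1}=1$, give the others. \epf

\subsection{The section element}\label{sec-section}

Let $f:X\to\PP^m$ be surjective with connected fibers. Let $h$ be the pull-back of the hyperplane class, and let $\iota:F\to X$ be a general fiber. Fix an integral ample class $\alpha$ on $X$. We call the substitution $\tau=0$, $Q^\beta=T^{\alpha\cdot\beta}$ the {\it small specialization}, and we use the same weights for the small quantum product on $H^{ev}(F)$.

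By Deligne's theorems \cite{De}, $\iota^*H$ is the monodromy invariant part of $H^{ev}(F)$, and the Poincar\'e pairing on it is non-degenerate. Hence it is a subalgebra for the small product, and $\iota^*H=H/\ker(h^m\cup)$. The map $\iota_*$ kills its orthogonal complement.

Let $L\subset\PP^m$ be a general line through $f(F)$, and let $X_L$ be its preimage, which is smooth. It has the same monodromy group as $X$. The {\it section element} $S\in\iota^*H[[T]]$ is defined by
$$\int_FS\cup a=\sum_{h\cdot\beta=1}T^{\alpha\cdot\beta}\,\langle\iota_*a\rangle^{X_L}_\beta,\qquad a\in H^{ev}(F).$$

Let $K$ be the algebraic closure of $\Frac R_X$. Form the algebra $A=QH(X)\otimes K[[t]]$ by means of $Q^\beta\mapsto t^{h\cdot\beta}Q^\beta$. By the divisor equation, $h*$ is the cup product with $h$ modulo $t$. Hence $h^{*(m+1)}=ts$ for some $s\in A$, and we are in the setting of Lemma \ref{lem-lift}. The algebra $B$ and the image of $s$ in it are defined over $R_X$.

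\begin{lemma}\label{lem-section}
The small specialization takes $B$ to the subalgebra $\iota^*H$ of the small quantum cohomology of $F$, and it takes $s$ to $S$. For $a,b\in\iota^*H$,
\begin{equation}\label{eq-two}
\int_FS*a*b=\sum_{h\cdot\beta=1}T^{\alpha\cdot\beta}\,\langle\iota_*a,\iota_*b\rangle^{X_L}_\beta .
\end{equation}
\end{lemma}

\pf Let $a,b,c\in H$. We use two instances of the functoriality of virtual classes \cite{BF}. If $h\cdot\beta=0$, stable maps lie in fibers, and $\langle h^ma,b,c\rangle_\beta$ is the sum of the invariants $\langle\iota^*a,\iota^*b,\iota^*c\rangle$ of $F$ over the classes which map to $\beta$. This identifies the product of $B$.

If $h\cdot\beta=1$, a stable map which meets two general fibers lies over the line $L$ through the two base points. The pull-back of the normal bundle of $L$ has no $H^1$. So $\langle h^ma,h^mb\rangle_\beta$ is the corresponding sum of the invariants $\langle\iota_*\iota^*a,\iota_*\iota^*b\rangle$ of $X_L$.

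Now write $h^{*m}*a=h^ma+ta'$ and $h^{*m}*b=h^mb+tb'$. The products $h*(h^ma)$ and $h*(h^mb)$ vanish modulo $t$. Therefore
$$t\,\theta(h^{*m}*s*a*b)=\theta\big(h*(h^{*m}*a)*(h^{*m}*b)\big)\equiv\theta\big(h*(h^ma)*(h^mb)\big)\pmod{t^2}.$$
At $\tau=0$ the divisor equation shows that the right side is
$$t\sum_{h\cdot\beta=1}Q^\beta\langle h^ma,h^mb\rangle_\beta \pmod{t^2}.$$
This is (\ref{eq-two}) with the specialization of $s$ in place of $S$. Taking $b=1$ shows that this specialization is $S$. \epf

\begin{prop}\label{prop-fib}
Suppose that the small quantum cohomology of $F$ has a simple character $\chi$ such that $e_\chi$ lies in the span of $\iota^*H$ and $\chi(S)\neq0$. Then $\nu(X)\geq m+1$.
\end{prop}

\pf By Lemmas \ref{lem-section} and \ref{lem-euler}, $B$ has a simple character which is non-zero on $s$. Apply Lemma \ref{lem-lift}. \epf

\subsection{Conic fibrations}

Suppose that $F=\PP^1$, with point class $p$. Then $p*p=T^{\alpha\cdot F}$. Let $\chi_+$ be the simple character with $\chi_+(p)=T^{\alpha\cdot F/2}$.

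\begin{lemma}\label{lem-surface}
If $Y\to\PP^1$ is a smooth projective surface with general fiber $\PP^1$, then $\chi_+(S)\neq0$.
\end{lemma}

\pf The coefficients of $S$ count spheres in section classes $\beta$ with $c_1\cdot\beta\in\{1,2\}$, passing through $c_1\cdot\beta-1$ points. For a generic almost complex structure these spheres are immersed, and by automatic regularity in real dimension four each has sign $+1$ \cite{HLS}. So the coefficients are non-negative.

The fibered surface $Y$ is a deformation of a blow-up at general points of $\PP^1\times\PP^1$ or of the Hirzebruch surface $\mathbb F_1$. The section class of square $0$, respectively $-1$, has invariant $1$. Thus $\chi_+(S)$ is a non-zero series with non-negative coefficients. \epf

\begin{prop}\label{prop-conic}
Let $X$ be smooth and projective.
\begin{enumerate}
\item If $X$ maps onto $\PP^m$ with general fiber $\PP^1$, then $\nu(X)\geq m+1$.
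\item If $X$ maps onto $\PP^1\times\PP^1$ with general fiber $\PP^1$, then $\nur(X)\geq4$ with respect to the first projection.
\end{enumerate}
\end{prop}

\pf Part 1 follows from Lemma \ref{lem-surface} and Proposition \ref{prop-fib}.

For part 2, let $h_1,h_2$ be the two fiber classes, and substitute $Q^\beta\mapsto t_1^{h_1\cdot\beta}t_2^{h_2\cdot\beta}Q^\beta$. Then $h_i*h_i=t_is_i$. Let $B_1$ be the quotient of the algebra at $t_1=0$ by $\Ann(h_1)$. It is a Frobenius algebra over $K[[t_2]]$. Let $B_2$ be the quotient of $B_1/t_2B_1$ by $\Ann(h_2)$.

As in Lemma \ref{lem-section}, the small specialization takes $B_2$ to the quantum cohomology of the fiber $\PP^1$. It takes $s_1$ and $s_2$ to the section elements of the surfaces lying over general lines of the two rulings. By Lemma \ref{lem-surface}, $\chi_+$ is non-zero on both. So $B_2$ has a simple character which is non-zero on $s_1s_2$.

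Apply Lemma \ref{lem-lift} to $B_1$, $h_2$, $s_2$. We get two simple characters of $B_1$, and they are non-zero on $s_1$. For each of them apply the lemma again, to $h_1$ and $s_1$, with the algebraic closure of $K((t_2))$ as the ground field. We get four simple characters of $QH(X)$. Their values on $h_1$ have order $1/2$ in $t_1$, so they are ramified. \epf

\subsection{Changing the birational model}

\begin{prop}\label{prop-model}
Let $X$ be a smooth projective threefold which maps onto $\PP^1$, and let $F$ be the generic fiber, a surface over $k=\C(\PP^1)$.
\begin{enumerate}
\item If $F$ has a morphism to $\PP^1_k$ with general geometric fiber $\PP^1$, then $\nur(X)\geq4$.
\item If $F$ is a del Pezzo surface of degree $d\geq4$ and of Picard number one over $k$, then $\nur(X)\geq2$.
\end{enumerate}
\end{prop}

\pf 1) We have a rational map $X\dashrightarrow\PP^1\times\PP^1$ which is regular outside finitely many fibers. By Hironaka's theorem it is resolved by blow-ups with smooth centers contained in fibers. These do not change $\nur$, by Lemma \ref{lem-blow}. Apply Proposition \ref{prop-conic}.

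\medskip\noindent
2) The blow-up of a closed point of $F$ can be realized on $X$. One first blows up points until the closure of the given point is a smooth curve, and then blows up this curve. By Lemma \ref{lem-blow}, this raises $\nur$ by $2$ for a $k$-point, and leaves $\nur$ unchanged for a point of degree two. So it suffices to reach the situation of part 1 by blowing up at most one $k$-point and some points of degree two.

The $k$-points of $F$ are Zariski dense \cite{GHS,KMM}. Since the Picard number is one, either $F$ is $\PP^2_k$, or it is a smooth quadric, or $4\leq d\leq6$.

In the last case blow up a $k$-point which lies on no line, with exceptional curve $E$, and consider the classical double projection given by $|-K_F-2E|$. It is a morphism. For $d=4$ it is a conic bundle over $\PP^1_k$, and we are done. For $d=5$ it contracts the five conics through the point and maps birationally onto $\PP^2_k$. For $d=6$ it contracts the three conics through the point and maps birationally onto a smooth quadric.

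It remains to treat a surface with a birational morphism to $\PP^2_k$ or to a quadric with a $k$-point. Both are $k$-rational, so they have points of degree two in general position. On the plane take the pencil of conics through two such points. On the quadric take the pencil of plane sections through one such point. Blowing up these points turns the pencil into the required morphism. \epf

\section{Fibrations in hypersurfaces}\label{sec-hyp}

In this section $F$ belongs to one of the following families of smooth Fano varieties of dimension at least two:
\begin{itemize}
\item[(a)] hypersurfaces $g_k(x_0,\dots,x_r)=0$ of degree $k\leq r$ in $\PP^r$;
\item[(b)] del Pezzo surfaces of degree two, $w^2=g_4(x_0,x_1,x_2)$;
\item[(c)] del Pezzo surfaces of degree one, $w^2=z^3+g_4(x_0,x_1)z+g_6(x_0,x_1)$.
\end{itemize}
Set $T=1$ in the small quantum product. The operator $c_1*$ on $H^{ev}(F)$ has a simple positive eigenvalue, see \cite{Gi,Ke} for hypersurfaces and \cite{HKLY} for surfaces. Let $\chi$ be the corresponding character. Its idempotent $e$ is a quantum polynomial in $c_1$, so it is invariant under all monodromies.

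An {\it $F$-fibration} is a morphism from a smooth projective variety $X$ onto $\PP^1$, with relatively ample $-K_X$ and with general fiber in the given family. Only finitely many section classes have a given Chern number. So we may set $T=1$ in the section element, and define
$$\sigma(X)=\chi(S)\in\C .$$
This number is invariant under deformations of the fibration. Our aim is to show that it is non-zero when $X$ is given by equations of the form (a), (b) or (c).

\subsection{Multiplicativity}

Let $(\Delta,0)$ be a smooth pointed curve with local coordinate $t$, which we shrink when necessary. Let $\Sigma$ be the blow-up of $\PP^1\times\Delta$ at $(0,0)$. Its fiber over $0\in\Delta$ consists of two lines meeting at a node.

\begin{lemma}\label{lem-glue}
Let $\cX\to\Sigma$ be a flat projective morphism which is smooth over the node. Suppose that its restrictions $X_1,X_2$ to the two lines are $F$-fibrations. Then so is its restriction $X_t$ to a nearby fiber of $\Sigma$, and $\sigma(X_t)=\sigma(X_1)\sigma(X_2)$.
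\end{lemma}

\pf Along the central fiber, $\cX\to\Delta$ is smooth away from the node, and $\cX\to\Sigma$ is smooth near the node. So $\cX$ and $X_t$ are smooth. Relative ampleness is an open condition.

For an $F$-fibration $X$ define an operator $\Psi_X$ on $H^{ev}(F)$ by
$$\int_F\Psi_X(a)\cup b=\sum_{h\cdot\beta=1}\langle\iota_*a,\iota_*b\rangle_\beta .$$
By (\ref{eq-two}), and since $\iota_*$ kills the orthogonal complement of $\iota^*H$, we have $\Psi_X(e)=\sigma(X)e$. So it suffices to prove that $\Psi_{X_t}=\Psi_{X_2}\Psi_{X_1}$.

Apply the degeneration formula \cite{Li}, with one of the two constraints on each side. A curve in a section class meets the common fiber once, with multiplicity one. Hence $\Psi_{X_t}=P_2P_1$. Here $P_1$ counts sections of $X_1$ with an absolute input and an output relative to the common fiber, and $P_2$ counts sections of $X_2$ with a relative input and an absolute output.

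Let $U_1,U_2$ be the same two operators for $F\times\PP^1$. Degeneration to the normal cone of a fiber gives
$$\Psi_{X_1}=U_2P_1,\qquad\Psi_{X_2}=P_2U_1,\qquad\Psi_{F\times\PP^1}=U_2U_1 .$$
The last operator is the identity, by the product formula \cite{Be}. Thus $U_1U_2$ is the identity as well, and $\Psi_{X_2}\Psi_{X_1}=P_2P_1$. \epf

\begin{cor}\label{cor-base}
Let $X^{(n)}$ be the pull-back of an $F$-fibration $X$ by a general map $\PP^1\to\PP^1$ of degree $n\geq1$. Then $\sigma(X^{(n)})=\sigma(X)^n$.
\end{cor}

\pf Let $\xi$ be the coordinate on $\PP^1$, and let $\phi$ be a general map of degree $n-1\geq1$. The function $\phi(\xi)+t/\xi$ defines a morphism $\Sigma\to\PP^1$. It has degrees $n-1$ and $1$ on the two lines, and degree $n$ on nearby fibers. Pull back $X$ by it, and use Lemma \ref{lem-glue} and induction. \epf

\subsection{A Lefschetz pencil}

Let $V$ be a general variety given by an equation of the same form as $F$, with one more variable $x_j$. Let $D$ be its hyperplane class. Then $-K_F=iD$ and $-K_V=(i+1)D$ for some $i\geq1$. Let $\Pi\subset V\times\PP^1$ be the total space of a general pencil of hyperplane sections. It is the blow-up of $V$ along the smooth base locus $Z$, and it is an $F$-fibration.

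\begin{lemma}\label{lem-pencil}
$\sigma(\Pi)>0$.
\end{lemma}

\pf We have $c_1(\Pi)=iD+h$, which is ample. By the dimension formula, a section class $\beta$ contributes to $S$ only if $c_1\cdot\beta\leq2$.

If $c_1\cdot\beta=1$ then $D\cdot\beta=0$, and the curves are the fibers of the exceptional divisor over $Z$. They are unobstructed and contribute $[Z]=D$ to $S$.

The classes with $c_1\cdot\beta=2$ contribute $N\cdot1$, where $N$ counts stable maps through a general point. The component through that point is a free curve, so its Chern number is at least two. Since $c_1$ is ample, there is no other non-constant component. These maps are therefore unobstructed, and $N\geq0$. Thus $\sigma(\Pi)=\chi(c_1)/i+N>0$. \epf

\subsection{Reduction to the pencil}

Let $\cV$ be a vector bundle on $\PP^1$ whose rank is the number of variables $x_j$. Sections $g_k\in H^0(\Sym^k\cV)$, for the degrees $k$ which occur in (a), (b) or (c), define a family of hypersurfaces over $\PP^1$. If its total space is smooth, we call it a {\it standard} fibration with bundle $\cV$.

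\begin{prop}\label{prop-standard}
Every standard fibration $X$ has $\sigma(X)\neq0$.
\end{prop}

\pf 1) Suppose first that $\cV$ is globally generated, of degree $n\geq1$. Bundles of given rank and degree on $\PP^1$ form an irreducible stack. On its open part of globally generated bundles we have $H^1(\Sym^k\cV)=0$, so the data $(\cV,g)$ form a vector bundle over that part. Smoothness of the total space is an open condition. Hence all standard fibrations with globally generated bundle of degree $n$ are deformation equivalent.

The pencil $\Pi$ is standard with bundle $\cO\oplus\dots\oplus\cO\oplus\cO(1)$. So $X$ is a deformation of $\Pi^{(n)}$, and $\sigma(X)=\sigma(\Pi)^n\neq0$.

\medskip\noindent
2) Now let $\cV$ be arbitrary. Choose the coordinate $\xi$ so that the fiber over $0$ is smooth. Choose $l\geq1$ so that $\cV(l)$ is globally generated and of positive degree. Then $\Sym^k\cV$ has a rational section $g'_k$, regular away from $0$, with
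$$g'_k=\gamma_k\,\xi^{-kl}+\dots$$
and with a prescribed leading coefficient $\gamma_k$. We take $\gamma=(\gamma_k)$ general.

Let $\Gamma\subset\Sigma$ be the proper transform of $\{0\}\times\Delta$. Since $t$ vanishes on the exceptional line, the expressions
$$g_k+t^{kl}g'_k$$
are regular sections of $\Sym^k\big(\cV\otimes\cO(l\Gamma)\big)$ on $\Sigma$. They define a family $\cX\to\Sigma$. Over the proper transform of the central line it is $X$. Over the exceptional line, with coordinate $u=t/\xi$, it is the family $Y$ with coefficients $g_k(0)+u^{kl}\gamma_k$.

Let us check that $Y$ is smooth. Its fibers at $u=0$ and $u=\infty$ are smooth. The universal family over the vector space of coefficients has smooth total space. Indeed, at points with $x\neq0$ the equation has a non-zero derivative in the coefficients, and in case (c) the point $x=0$ is smooth on every fiber. For $u\in\C^*$ the map $(u,\gamma)\mapsto(g_k(0)+u^{kl}\gamma_k)$ is a submersion. So $Y$ is smooth for general $\gamma$, by generic smoothness.

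Lemma \ref{lem-glue} now gives $\sigma(X)\sigma(Y)=\sigma(X_t)$. The fibration $X_t$ is standard with bundle $\cV(l)$, so $\sigma(X_t)\neq0$ by Step 1. \epf

\begin{cor}\label{cor-hyp}
We have $\nu(X)>0$ in each of the following cases:
\begin{enumerate}
\item $X$ is a smooth hypersurface in a projective bundle over $\PP^m$, whose general fiber is Fano of dimension at least two;
\item $X$ is a three-dimensional Mori fiber space over $\PP^1$ whose general fiber has degree $d\leq3$.
\end{enumerate}
\end{cor}

\pf In case 1, the restriction $X_L$ to a general line is cut out by a section of $\Sym^k\cV\otimes\mathcal L$, where $\mathcal L$ is a line bundle. After a base change of degree $k$, the bundle $\mathcal L$ becomes a $k$-th power and can be absorbed into $\cV$. So $X_L^{(k)}$ is standard.

In case 2 all fibers are reduced and irreducible \cite[Theorem 3.5]{Mo}, and the relative anticanonical model has the following form \cite{Fu,Re}. For $d=3$, it is a relative cubic in a $\PP^3$-bundle, as in case 1. For $d=2$, it is a double cover $w^2=g_4$ of a $\PP^2$-bundle, with $g_4\in H^0(\Sym^4\cV\otimes\mathcal L^2)$. Then $X^{(2)}$ is standard. For $d=1$, it is a relative sextic with weights $(1,1,2,3)$, in which the coefficients of $w^2$ and $z^3$ vanish nowhere. Completing the square and the cube gives equation (c), with $g_k\in H^0(\Sym^k\cV\otimes\mathcal L^k)$. Then $X$ itself is standard.

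In all cases $\sigma(X_L)\neq0$, by Corollary \ref{cor-base} and Proposition \ref{prop-standard}. Take $\alpha=-K_X+Nh$ with $N$ large. For this class the small product of $F$ and the element $S$ are homogeneous, so they are recovered by rescaling from their values at $T=1$. Proposition \ref{prop-fib} applies. \epf

\section{Extremal contractions of threefolds}

\subsection{Divisors contracted to a point}\label{sec-point}

\begin{prop}\label{prop-point}
Let $X$ be a smooth projective threefold. If the contraction of a $K$-negative extremal ray maps a divisor $E$ to a point and is birational, then $\nu(X)>0$.
\end{prop}

\pf By \cite[Theorem 3.3]{Mo}, $E$ is either a plane with normal bundle $\cO(-1)$ or $\cO(-2)$, or an irreducible quadric with normal bundle $\cO(-1)$. In particular $\delta=\int_XE^3\neq0$. The plane with normal bundle $\cO(-1)$ comes from the blow-up of a smooth point, which is covered by Lemma \ref{lem-blow}.

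In the other cases specialize to $\tau=0$, with $Q^\beta=1$ on the ray and $Q^\beta=0$ off it. This is a homomorphism $R_X\to\C$, because the ray is extremal and $c_1$ is positive on it. By Lemma \ref{lem-euler}, it suffices to find a simple eigenvalue of $E*$ for the specialized product.

Let $N\subset H$ be the kernel of restriction to $E$. All curves in $E$ are proportional in $X$, so $H=N\oplus\langle1,E,E^2\rangle$ and $N^\perp=\langle E,E^2,E^3\rangle$. All curves in the ray lie in $E$. Hence $E*H\subset N^\perp$ and $E*E^3=0$. The dimension formula gives
$$E*E=E^2+aE,\qquad E*E^2=E^3+aE^2+bE,$$
where $\delta a=\langle E,E,E^2\rangle_1$ and $\delta b=\langle E,E^2,E^2\rangle_2$. The subscript is the Chern number of the class. So the eigenvalues of $E*$, with multiplicities, are $a+\sqrt b$, $a-\sqrt b$ and zeros. There is a simple non-zero eigenvalue if and only if $b\neq0$. We check this in three cases.

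\medskip\noindent
{\it A smooth quadric.} Up to a non-zero factor, $b$ is the count of conics through two general points of $E$, weighted by the Euler class of the obstruction bundle. These conics form a pencil $\pi:\widetilde E\to\PP^1$, where $\widetilde E$ is the blow-up of the two points, with exceptional curves $e_1,e_2$. The obstruction bundle is $R^1\pi_*\mathcal N$, where $\mathcal N=\cO(-1,-1)$. We have $\pi_*\mathcal N=0$ and $K_\pi=-e_1-e_2$. By Grothendieck--Riemann--Roch,
$$\deg R^1\pi_*\mathcal N=-\tfrac12\,\mathcal N\cdot(\mathcal N-K_\pi)=-1 .$$
Thus $b\neq0$.

\medskip\noindent
{\it A quadric cone.} For both kinds of quadric, $X$ is the blow-up of a double point of a hypersurface \cite{Mo}. So a neighborhood of $E$ is a hypersurface in the blow-up of a smooth fourfold at a point, and it cuts out $E$ on the exceptional $\PP^3$. By \cite{KKP}, the virtual class pushes forward to the Euler class of $\pi_*\cO(2)\oplus R^1\pi_*\cO(-1)$ on the space of stable maps to $\PP^3$, where $\pi$ is the universal curve. Hence $b$ is the same as for the smooth quadric.

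\medskip\noindent
{\it A plane with normal bundle $\cO(-2)$.} The virtual class is the Euler class of $R^1\pi_*\cO(-2)$ on the space of stable maps to $\PP^2$, so $b$ does not depend on $X$. We may take the toric Fano threefold $\PP(\cO\oplus\cO(2))$ over $\PP^2$. Let $x$ be the pull-back of the hyperplane class. After our specialization, Batyrev's presentation of the quantum cohomology \cite{Bat,Gi2} reads
$$\C[x,E]/\big(x^3-E^2,\ E(E+2x)\big).$$
Inverting $E$ leaves the reduced point $x=4$, $E=-8$. So $-8$ is a simple eigenvalue, and $b\neq0$. \epf

\subsection{Proofs of Theorems \ref{thm-rc}, \ref{thm-all} and \ref{thm-high}}\label{sec-proofs}

\noindent{\bf Proof of Theorem \ref{thm-all}:}
By Proposition \ref{prop-usher}, it suffices to show that a threefold with $\nu(X)=0$ is among the listed exceptions. We use induction on the Picard number. If $K_X$ is nef there is nothing to prove. Otherwise $X$ has an extremal contraction $X\to Y$, and by \cite[Theorems 3.3 and 3.5]{Mo} it is of one of five kinds.

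\medskip\noindent
1) {\it The blow-up of a smooth curve in a smooth projective threefold $Y$.} By Lemma \ref{lem-blow}, the curve has positive genus and $\nu(Y)=0$. Apply the induction hypothesis to $Y$.

\medskip\noindent
2) {\it A birational contraction of a divisor to a point.} This is excluded by Proposition \ref{prop-point}.

\medskip\noindent
3) {\it A conic bundle over a smooth surface $Y$.} The case $Y=\PP^2$ is excluded by Proposition \ref{prop-conic}. Any other rational surface has a morphism to $\PP^1$ whose generic fiber is the projective line. This is excluded by part 1 of Proposition \ref{prop-model}. So $Y$ is irrational.

\medskip\noindent
4) {\it A del Pezzo fibration over a smooth curve $Y$.} The generic fiber has Picard number one. If $Y=\PP^1$, degree at least four is excluded by part 2 of Proposition \ref{prop-model}, and degree at most three by Corollary \ref{cor-hyp}. So $Y$ is irrational.

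\medskip\noindent
5) {\it The map of a Fano threefold of Picard number one to a point.} There are seventeen families. Their small quantum products are known, and in each family $c_1*$ has a simple eigenvalue on $H$ \cite{Go,GZ}. So this case is excluded by Lemma \ref{lem-euler}. \epf

\noindent{\bf Proof of Theorem \ref{thm-rc}:}
Rational connectedness passes to blow-downs and to bases of fibrations. A rationally connected threefold does not have nef canonical class, and rationally connected curves and surfaces are rational. So none of the exceptions in Theorem \ref{thm-all} occurs. \epf

\noindent{\bf Proof of Theorem \ref{thm-high}:}
Combine Proposition \ref{prop-usher} with part 1 of Proposition \ref{prop-conic} if the general fiber is a curve, and with part 1 of Corollary \ref{cor-hyp} otherwise. \epf

\begin{rem}\label{rem-sharp}{\rm
If $K_X$ is nef, the dimension formula shows that $H^{2i}*H^{2j}$ lies in degrees at least $2i+2j$. So $QH(X)$ is local and $\nu(X)=0$.

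Now let $X$ be a three-dimensional Mori fiber space over an irrational curve. All rational curves lie in fibers, so the fiber class $h$ acts by cup product. This operator has square zero and rank three, and $\dim H=6$. Hence $QH(X)$, and each of its local factors, is free over the dual numbers generated by $h$. Again $\nu(X)=0$.

By Lemma \ref{lem-blow}, both conclusions persist under blow-ups along curves of positive genus.
}\end{rem}

\end{document}
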